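# Necessary and sufficient conditions for the high-energy expansion of reflection coefficients for the Fokker-Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-energy expansion of the reflection coefficient of a half-line is studied for the one-dimensional Fokker-Planck equation with an arbitrary locally integrable drift. The expansion is shown to hold to all orders along a line ${\rm Im}\,k=b>0$ if and only if the drift is smooth and, together with each of its derivatives, grows more slowly than every exponential. The critical exponent is determined for regions that approach the real axis like a power of $|k|$. For drifts that do not oscillate too rapidly, exact conditions are obtained for each such region, and for each finite order on a horizontal line. On the real axis, it is shown that no condition on the absolute values of the derivatives can be both necessary and sufficient.

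## 1. Introduction

One-dimensional diffusion in a potential $V(x)$ leads to the Fokker-Planck eigenvalue equation
$$-\phi''+2(f\phi)'=k^2\phi,\qquad f=-\tfrac12V'. \tag{1.1}$$
The function $e^{V/2}\phi$ then solves the Schrödinger equation with potential $V_{\rm S}=f'+f^2$. The right reflection coefficient of an interval $(z,x)$ is determined by
$$\frac{\partial}{\partial x}R_r(x,z;k)=2ikR_r+f(x)(1-R_r^2),\qquad R_r(z,z;k)=0, \tag{1.2}$$
and for ${\rm Im}\,k>0$ it has a limit as $z\to-\infty$. We fix $x$, measure the distance $t\ge0$ from this point, and write
$$q(t)\equiv f(x-t),\qquad R(t,k)\equiv R_r(x-t,-\infty;k),\qquad r(k)\equiv R(0,k). \tag{1.3}$$

Let $D$ be an unbounded subset of the upper half plane. We say that $r$ has an *expansion of order $N$* in $D$ if there are constants $d_n$ such that
$$r(k)=\sum_{n=1}^N\frac{d_n}{(2ik)^n}+o(|k|^{-N})\qquad(|k|\to\infty,\ k\in D). \tag{1.4}$$
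The expansion is *complete* if this holds for every $N$. Our problem is to decide for which $q$ such expansions exist.

Up to a linear fractional transformation, $r$ is a Weyl function, and many sufficient conditions are known. In closed sectors away from the real axis, smoothness near $t=0$ is enough [3, 4]. The expansion holds up to the real axis if $q$ and its derivatives are integrable [5]. Miyazawa [1] (see also [2]) treated non-oscillating drifts: he assumed that either $q$ has a finite limit and its derivatives tend monotonically to zero, or $1/q$ and all its derivatives tend to zero. Within this class he obtained the expansion on horizontal lines when $q$ grows more slowly than any exponential, and on the real axis when $q(\infty)$ is finite.

More recently, Zhang [6] obtained expansions in regions of the form ${\rm Im}\,k\ge|k|^{-n}$ for bounded Schrödinger and Dirac potentials with bounded derivatives. He left open the optimal relation between regularity, growth at infinity, and the rate of approach to the real axis. Kong, Kotani and Zhang [7] gave sufficient conditions for a class of Schrödinger potentials that may be unbounded below.

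In this paper we find conditions that are also necessary. The main result is that $r$ has a complete expansion on a horizontal line if and only if $q$ is smooth and $q^{(n)}(t)=O(e^{\epsilon t})$ for all $n\ge0$ and $\epsilon>0$. We also determine, for every $q$, the critical value of $\alpha$ for a complete expansion in ${\rm Im}\,k\ge|k|^{-\alpha}$. This answers the question of [6] for complete expansions and self-adjoint Dirac operators, apart from one borderline case described in section 7.

The main difficulty is to deduce growth bounds for $q$ from (1.4). (That a Weyl function detects the local smoothness of the potential is familiar from Simon's work [8].) We borrow an idea from the theory of reflectionless operators, which goes back to Marchenko [9, 10]. There, two half-line Weyl functions are analytic continuations of each other, and this gives bounds on the potential. In our problem the continuation is only approximate, and information is available only away from the real axis. We overcome this by a maximum principle with an explicit harmonic weight.

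We assume only that $q$ is locally integrable on $[0,\infty)$. Smoothness is always understood on the closed half-line, after modification on a null set. From section 2 on, $q$ may be complex, so that self-adjoint Dirac operators with complex potentials are included.

For some of the finer statements we need one more notion. We call $q$ *tame* if it is smooth on some interval $[t_0,\infty)$ and, for some $0\le\theta<1$,
$$|q^{(n)}(t)|\le C_nQ(t)^{1+n\theta}\quad(t\ge t_0,\ n\ge1),\qquad Q(t)\equiv1+\max_{[t_0,t]}|q|. \tag{1.5}$$
A condition of this type is used in [7]. The drifts considered in [1] are tame (appendix B).

Section 2 sets up the formalism. In section 3 we estimate the remainder in terms of $q$, and in section 4 we estimate $q$ in terms of $r$. The conditions for validity are stated and proved in section 5, and examples are given in section 6.

## 2. Basic formalism

We write $k=\xi+iy$ and $F^*(k)\equiv\overline{F(\bar k)}$. From now on a prime denotes $\partial/\partial t$. The Riccati equation for $R$ is
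$$\mathcal E[R]\equiv R'+2ikR+q-\bar qR^2=0. \tag{2.1}$$
It is the equation for the ratio $u_2/u_1$ of a solution of
$$u_1'=iku_1-\bar qu_2,\qquad u_2'=-iku_2-qu_1. \tag{2.2}$$
Every solution of (2.2) satisfies
$$(|u_1|^2-|u_2|^2)'=-2y(|u_1|^2+|u_2|^2). \tag{2.3}$$

Let $(B,A)$ be the solution with initial value $(0,1)$. It is entire in $k$, and $(A^*,B^*)$ is the solution with initial value $(1,0)$. In the notation of [1], $1/A=\tau(x,x-t;k)$ and $B/A=R_l(x,x-t;k)$. The constancy of the Wronskian and (2.3) give
$$AA^*-BB^*=1,\qquad |A|^2-|B|^2\ge e^{2yt}\quad(y\ge0). \tag{2.4}$$

Put $a\equiv e^{ikt}A$ and $\tilde B\equiv e^{ikt}B$. In any half plane $y\ge-b$, uniformly for bounded $t$,
$$a\to1,\qquad\tilde B\to0\qquad(|k|\to\infty). \tag{2.5}$$
Indeed, $a=1-\int_0^tq\tilde B\,ds$ and $\tilde B=-\int_0^te^{2ik(t-s)}\bar qa\,ds$. By Gronwall's inequality, $a$ is bounded and of bounded variation in $t$, uniformly in $k$. We obtain (2.5) by approximating $\bar q$ in $L^1$ by smooth functions in the second integral and integrating by parts.

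The solution of (2.1) that equals $w$ at $t$ has, at $0$, the value
$$M_t(w)=\frac{A^*w-B^*}{A-Bw}. \tag{2.6}$$
Let $y\ge0$. By (2.3), the images of the closed unit disc under $M_t$ are nested discs. Their radii are $(|A|^2-|B|^2)^{-1}\le e^{-2yt}$. For $y>0$ they therefore shrink to the point $r=\lim_{t\to\infty}M_t(0)$. The same construction on $[t,\infty)$ gives $R(t,k)$. This function is analytic in $y>0$, solves (2.1), and satisfies $|R|\le1$ and $r=M_t(R(t,k))$.

From the identity $|A-Bw|^2-|B-A\bar w|^2=(|A|^2-|B|^2)(1-|w|^2)$ we have
$$\left|\frac{dM_t}{dw}\right|=\frac1{|A-Bw|^2}\le\frac{e^{-2yt}}{1-|w|^2}\qquad(|w|<1). \tag{2.7}$$
Let $\rho$ be absolutely continuous on $[0,T]$, with $|\rho|\le\frac12$. Since $M_t$ is constant along solutions of (2.1), differentiation of $M_t(\rho(t))$ gives
$$M_T(\rho(T))-\rho(0)=\int_0^T\frac{\mathcal E[\rho]}{(A-B\rho)^2}\,dt. \tag{2.8}$$
This is a variant of the remainder formula of [1]. Both $r$ and $M_T(\rho(T))$ lie in the disc belonging to $T$. Hence, for $y>0$,
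$$|r-\rho(0)|\le2e^{-2yT}+2\int_0^Te^{-2yt}\,|\mathcal E[\rho]|\,dt. \tag{2.9}$$
Taking $\rho=0$ and shifting the origin, we see that $R(t,k)\to0$ as $y\to\infty$.

## 3. High-energy expansion

Substitution of a formal series into (2.1) gives the coefficients
$$c_1=-q,\qquad c_{n+1}=-c_n'+\bar q\sum_{j=1}^{n-1}c_jc_{n-j}. \tag{3.1}$$
Thus $c_n$ is $(-1)^nq^{(n-1)}$ plus a polynomial in lower derivatives of $q$ and $\bar q$. We write
$$R_N(t,k)\equiv\sum_{n=1}^N\frac{c_n(t)}{(2ik)^n},\qquad\delta_N(k)\equiv r(k)-R_N(0,k).$$
An expansion can be carried across a finite interval.

**Lemma 1.** *Let $q^{(N-1)}$ be absolutely continuous on $[0,t_0]$, and let $R_N$ be computed from the restriction of $q$ to this interval. If $R(t_0,k)-R_N(t_0,k)=o(|k|^{-N})$ in $D$, then $\delta_N=o(|k|^{-N})$ in $D$.*

*Proof.* By (2.7), $r-M_{t_0}(R_N(t_0,k))=o(|k|^{-N})$. Now use (2.8) with $\rho=R_N$. We have
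$$\mathcal E[R_N]=-c_{N+1}(2ik)^{-N}+O(|k|^{-N-1}),$$
where $c_{N+1}$ is integrable. Moreover, $(A-BR_N)^{-2}=e^{2ikt}[1+o(1)]$ by (2.5). The integral is therefore $o(|k|^{-N})$ by the Riemann-Lebesgue lemma. ∎

To follow the solution up to distances where $|q|$ is comparable with $|k|$, we use the higher-order WKB approximation, in which terms are ordered by the number of derivatives. Let $q$ be smooth and $|q|<|k|$. With $\Delta\equiv\sqrt{1-|q|^2/k^2}$, define
$$\rho_0\equiv\frac{iq}{k(1+\Delta)},\qquad\rho_j\equiv\frac1{2ik\Delta}\Bigl(\bar q\sum_{l=1}^{j-1}\rho_l\rho_{j-l}-\rho_{j-1}'\Bigr),\qquad\sigma_m\equiv\sum_{j=0}^{m-1}\rho_j. \tag{3.2}$$
Since $2ik\rho_0+q-\bar q\rho_0^2=0$ and $2ik-2\bar q\rho_0=2ik\Delta$, we find
$$\mathcal E[\sigma_m]=\rho_{m-1}'-\bar q\sum_{j,l<m,\ j+l\ge m}\rho_j\rho_l. \tag{3.3}$$

By a *term of degree $j$* we mean an expression
$$g(q/k,\bar q/k)\prod_l\frac{q^{(n_l)}}{k^{n_l+1}},\qquad n_l\ge1,\quad\sum_ln_l=j, \tag{3.4}$$
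where $g$ is analytic in the unit bidisc and any $q^{(n_l)}$ may be replaced by its conjugate. The operator $k^{-1}\partial/\partial t$ raises the degree by one. By induction, $\rho_j$ is a finite sum of terms of degree $j$. Hence $\mathcal E[\sigma_m]/k$ is a finite sum of terms of degree at least $m$.

For fixed $t$, the function $\sigma_m$ is analytic and zero at $k=\infty$, and $\mathcal E[\sigma_m]=O(|k|^{-m})$. Its first $m$ coefficients therefore obey (3.1), and
$$\sigma_m(0,k)=R_N(0,k)+O(|k|^{-N-1})\qquad(m\ge N). \tag{3.5}$$

**Lemma 2.** *Let $q$ be smooth. Suppose that to each large $k\in D$ there corresponds $T\le|k|^p$ such that*
$$|q|\le\tfrac12|k|,\qquad|q^{(n)}|\le C_n|k|^{1+n\theta}\quad(n\ge1)\qquad\text{on }[0,T], \tag{3.6}$$
*where $p$, $C_n$ and $\theta<1$ do not depend on $k$. Then, for every $N$,*
$$|\delta_N(k)|\le2e^{-2yT}+O(|k|^{-N-1})\qquad(|k|\to\infty,\ k\in D). \tag{3.7}$$

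*Proof.* On $[0,T]$ we have $|\rho_0|\le\frac13$, and a term of degree $j$ is $O(|k|^{-j(1-\theta)})$. So $|\sigma_m|\le\frac12$ for large $|k|$. With $\rho=\sigma_m$, the integral in (2.9) is $O(|k|^{p+1-m(1-\theta)})$. It remains to take $m$ large and use (3.5). ∎

## 4. Estimate of the drift in terms of the reflection coefficient

All our necessary conditions come from the following estimate. In this section, $C$ denotes constants that depend only on $N$.

**Proposition 3.** *Let $N\ge1$ be an integer, $0<b\le K$, and $T>0$. Suppose that*
$$e^{2bT}|r(k)|\le\mu(k)\equiv\max\bigl\{(K/|k|)^N,\,(K/|k|)^{2N}\bigr\}\qquad\text{for }\ {\rm Im}\,k=b. \tag{4.1}$$
*Then*
$$|R(t,i\eta)|\le\tfrac1{10}\qquad(0\le t\le T,\ \eta\ge CK). \tag{4.2}$$
*If $N\ge2$, then also $q\in C^{N-2}[0,T]$ and*
$$|q^{(n)}(t)|\le CK^{n+1}\qquad(0\le t\le T,\ 0\le n\le N-2). \tag{4.3}$$

*Proof.* Fix $t\in[0,T]$, and let $R,A,B,a$ denote the values at $t$. We refer to $y=b$ as *the line*. We shall show that, outside a disc of radius $CK$, the function $B^*/A^*$ is a bounded approximate continuation of $R$ across the line.

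The solution of (2.2) with initial value $(1,r)$ is
$$\psi_1=A^*+rB,\qquad\psi_2=B^*+rA. \tag{4.4}$$
Substituting $r=M_t(R)$, we obtain
$$\psi_1=\frac GA,\qquad\psi_2=R\psi_1,\qquad G\equiv\frac1{1-RB/A}. \tag{4.5}$$
The function $G$ is analytic in $y>0$, satisfies ${\rm Re}\,G>\frac12$, and tends to $1$ at infinity by (2.5). From (2.4),
$$|G|\le\frac2{1-|B/A|^2}\le2|a|^2. \tag{4.6}$$
The Schwarz-Pick lemma gives $|dG/dk|\le|G|/y$. Hence
$$|G(k+2ib)|\le3|G(k)|\qquad\text{on the line.} \tag{4.7}$$

*Step 1: a bound for $A$ on the line.* In appendix A we construct a function $h$, continuous in $y\ge-b$ and harmonic in $y>-b$, such that $0\le h\le CK/b$ and, for $k$ on the line,
$$e^{h(\bar k)-h(k)}\ge4\mu(k),\qquad h(k)\le2N\ \text{ if }|\xi|\ge256K. \tag{4.8}$$
Consider
$$U(k)\equiv\log|a(k)|-\tfrac12\log|G(k+2ib)|-h(k)\qquad(y\ge-b).$$
This function is upper semicontinuous, is subharmonic in the interior, and has upper limit at most $0$ at infinity. We claim that $U\le\frac12\log8$.

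We may assume $\sup U>0$. The supremum is then attained at a boundary point $\bar k_0$, where $k_0$ is on the line. The inequality $U(k_0)\le U(\bar k_0)$, together with (4.7) and (4.8), gives
$$\mu(k_0)\,|a(k_0)|\le\tfrac{\sqrt3}4|a(\bar k_0)|. \tag{4.9}$$
On the other hand, $A^*=G/A-rB$ and $|B|\le|A|$. Also $|A^*(k_0)|=e^{-bt}|a(\bar k_0)|$ and $|A(k_0)|=e^{bt}|a(k_0)|$. Using (4.1), (4.6) and (4.9), we find
$$|a(\bar k_0)|\le\frac{|G(k_0)|}{|a(k_0)|}+\mu(k_0)|a(k_0)|\le\sqrt{2|G(k_0)|}+\tfrac12|a(\bar k_0)|.$$
Thus $|a(\bar k_0)|^2\le8|G(k_0)|$. Since $\bar k_0+2ib=k_0$ and $h\ge0$, the claim follows.

By the claim and (4.7), $|a|^2\le24|G|e^{2h}$ on the line. Define $X\equiv|r||A|^2/|G|$ for $y>0$. On the line we have $X\le24\mu e^{2h}$ and $\mu\le(K/b)^{2N}$. Therefore, on the line,
$$X\le e^{CK/b}\ \text{ for all }\xi,\qquad X\le C(K/|k|)^N\ \text{ for }|\xi|\ge256K. \tag{4.10}$$

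*Step 2: continuation across the strip.* Put $S\equiv B^*/A^*$. In $y\le0$ this function is analytic, is bounded by $1$, and tends to $0$ at infinity. To control it in the strip $0<y\le b$, let $|\omega|\le\frac12$ and define
$$Z_\omega\equiv\frac{A^*+\omega B^*}{\psi_1+\omega\psi_2}=1-\frac{r(B+\omega A)}{\psi_1(1+\omega R)}.$$
This function is analytic in $y>0$, and $|Z_\omega-1|\le3X$. It is bounded in the strip, because $X\le2|A|^2$.

For real $k$ we have $|A^*+\omega B^*|^2-|B+\omega A|^2=1-|\omega|^2>0$. By continuity, at the points of the strip near any given real point,
$$\left|\frac1{Z_\omega}-1\right|=|r|\,\frac{|B+\omega A|}{|A^*+\omega B^*|}<1,$$
which means ${\rm Re}\,Z_\omega>\frac12$.

By (4.10) there are $L_1=CK\ge256K$ and $\Lambda=e^{CK/b}$ such that, on the line, $|Z_\omega-1|\le\Lambda$ everywhere and $|Z_\omega-1|\le\frac12$ for $|\xi|\ge L_1$. The harmonic function
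$$v\equiv\sqrt2\,\exp\Bigl[-\frac{\pi(\xi-L_1)}{2b}\Bigr]\cos\frac{\pi(y-b/2)}{2b}$$
is positive in the closed strip, and $v\ge1$ there for $\xi\le L_1$. So ${\rm Re}\,Z_\omega+\Lambda v$ is bounded below and has lower limit at least $\frac12$ at every finite boundary point. By the Phragmén-Lindelöf principle it is at least $\frac12$ throughout the strip.

Since $K\ge b$, we have $\Lambda v<\frac12$ for $\xi\ge L_2$, with a suitable $L_2=CK\ge L_1$. The same argument applies to negative $\xi$. Hence $A^*+\omega B^*\ne0$ for $0<y\le b$, $|\xi|\ge L_2$, and all $|\omega|\le\frac12$. In other words, $S$ is analytic and $|S|<2$ in these two half-strips.

From (4.4) we have $A^*\psi_2-B^*\psi_1=r$. On the line, for $|\xi|\ge L_2$, it follows that
$$|R-S|=\frac{|r|}{|A^*\psi_1|}=\frac X{|Z_0||G|}\le4X\le C(K/|k|)^N. \tag{4.11}$$

*Step 3: expansion of $R$.* Let $\ell\equiv2L_2$. On $|k|\ge\ell$, define $W=R$ above the line and $W=S$ below it. Then $|W|\le2$, and $W\to0$ along every nonreal ray. Let $\Gamma$ be the part of the line with $|k|\ge\ell$, oriented from left to right.

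We apply Cauchy's formula above and below the line and add the results. The integrals over large circles tend to zero by dominated convergence. For $k=i\eta$ with $\eta\ge2\ell$, this gives
$$R(t,k)=\frac1{2\pi i}\int_\Gamma\frac{R(t,\zeta)-S(\zeta)}{\zeta-k}\,d\zeta-\frac1{2\pi i}\oint_{|\zeta|=\ell}\frac{W(\zeta)}{\zeta-k}\,d\zeta.$$
We insert
$$\frac1{\zeta-k}=-\sum_{n=1}^{N-1}\frac{\zeta^{n-1}}{k^n}+\frac{\zeta^{N-1}}{k^{N-1}(\zeta-k)}.$$
On both contours $|\zeta-k|\ge\frac14(|\zeta|+\eta)$. Using (4.11), we obtain coefficients $d_n(t)$ such that
$$\Bigl|R(t,k)-\sum_{n=1}^{N-1}\frac{d_n(t)}{(2ik)^n}\Bigr|\le C\Bigl(\frac K\eta\Bigr)^N\log\frac\eta K,\qquad|d_n(t)|\le CK^n. \tag{4.12}$$
This proves (4.2).

*Step 4: identification of the coefficients.* Let $N\ge2$. Estimate (4.12) is uniform in $t\in[0,T]$. So $d_1,\dots,d_{N-1}$ are, successively, uniform limits of continuous functions of $t$.

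Integrate (2.1) over an arbitrary subinterval of $[0,T]$, substitute (4.12), and compare the coefficients of $k^0,\dots,k^{-(N-2)}$. We find that $q=-d_1$ almost everywhere and that, for $1\le n\le N-2$, the function $d_n$ is continuously differentiable with
$$d_n'=-d_{n+1}-\bar d_1\sum_{j=1}^{n-1}d_jd_{n-j}.$$
By induction, $q^{(n)}$ exists for $n\le N-2$ and is a polynomial in $d_1,\dots,d_{n+1}$ and their conjugates. In each monomial the indices add up to $n+1$. Now (4.3) follows from (4.12). ∎

## 5. Validity of the expansion

We consider three kinds of region:

(A) a line ${\rm Im}\,k=b>0$, or the half plane ${\rm Im}\,k\ge b$;

(B) the region $D_\alpha\equiv\{k:{\rm Im}\,k\ge|k|^{-\alpha}\}$, with $\alpha>0$;

(C) the whole upper half plane.

Cases (A) and (C) correspond to cases (ii) and (iii) of [1]. By the Phragmén-Lindelöf principle, a complete expansion in case (C) is the same as a complete expansion of the boundary values on the real axis. For smooth $q$ we define
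$$\gamma\equiv\sup_{n\ge0}\,\limsup_{t\to\infty}\frac{\log(1+|q^{(n)}(t)|)}{(n+1)\log t}\in[0,\infty]. \tag{5.1}$$

**Theorem.** *Let $q$ be locally integrable on $[0,\infty)$.*

- **(A1)** *There is a complete expansion on the line ${\rm Im}\,k=b$ if and only if $q$ is smooth and*
$$q^{(n)}(t)=O(e^{\epsilon t})\qquad\text{for all }n\ge0,\ \epsilon>0. \tag{5.2}$$
*The expansion then holds in every half plane ${\rm Im}\,k\ge b'>0$, with $d_n=c_n(0)$.*

- **(A2)** *If there is an expansion of order $N\ge2$ on the line ${\rm Im}\,k=b$, then $q\in C^{N-2}$ and*
$$q^{(n)}(t)=o\bigl(e^{2b(n+1)t/N}\bigr)\qquad(0\le n\le N-2). \tag{5.3}$$

- **(A3)** *Let $N\ge1$, let $q^{(N-1)}$ be locally absolutely continuous, and let $q$ be tame. There is an expansion of order $N$ on the line ${\rm Im}\,k=b$ if and only if $q(t)=o(e^{2bt/N})$.*

- **(B1)** *If there is a complete expansion in $D_\alpha$, then $q$ is smooth and*
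$$q^{(n)}(t)=o\bigl((t/\log t)^{(n+1)/\alpha}\bigr)\qquad(n\ge0), \tag{5.4}$$
*so that $\alpha\gamma\le1$. Conversely, if $q$ is smooth and $\alpha\gamma<1$, there is a complete expansion in $D_\alpha$.*

- **(B2)** *Let $q$ be smooth and tame. There is a complete expansion in $D_\alpha$ if and only if $q(t)=o((t/\log t)^{1/\alpha})$.*

- **(C)** *If there is a complete expansion in the upper half plane, then $q$ is smooth and every $q^{(n)}$, $n\ge0$, is bounded. Such an expansion exists if $q$ is smooth and bounded and $q^{(n)}\in L^1$ for all large $n$. In particular, for a smooth drift in the class of [1], it exists if and only if $q(\infty)$ is finite.*

We begin the proof with a reduction. Suppose that (1.4) holds in $D$ to order $P$. By the triangular form of (3.1), there is a smooth function on $[-1,0]$ that vanishes near $-1$ and has $c_n(0)=d_n$ for $n\le P$. We attach it to $q$ and move the origin to $-1$. By lemma 1, the new reflection coefficient satisfies
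$$r(k)=o(|k|^{-P})\qquad\text{in }D. \tag{5.5}$$
A shift of $t$ by $1$ does not affect the growth conditions in the theorem. We may therefore assume (5.5) when proving necessity.

### (A) Horizontal lines

Assume (5.5) on the line, with $P=N$. Given $\epsilon>0$, choose $k_\epsilon$ such that $|r|\le(\epsilon/|k|)^N$ on the line for $|k|\ge k_\epsilon$. Put $K=\epsilon e^{2bT/N}$. Then (4.1) holds for $|k|\ge k_\epsilon$. For large $T$ it also holds for $|k|<k_\epsilon$, since
$$e^{2bT}|r|\le(K/\epsilon)^N\le(K/k_\epsilon)^{2N}.$$
The constant in (4.3) does not depend on $\epsilon$, so (A2) follows.

Letting $N$ be arbitrarily large gives the necessity in (A1). Taking $n=0$ gives the necessity in (A3) for $N\ge2$. The case $N=1$ is deduced from (4.2) in appendix C.

Conversely, assume (5.2) and let $y\ge b'$. Take $T=(N+1)(2b')^{-1}\log|k|$. On $[0,T]$ every $q^{(n)}$ is $O(|k|^{1/2})$. Lemma 2 then gives $\delta_N=O(|k|^{-N-1})$, which completes (A1).

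For the sufficiency in (A3), lemma 1 allows us to assume $t_0=0$ in (1.5). Given $\epsilon>0$, define $T$ by $\epsilon e^{2bT/N}=|k|/2$. For large $|k|$ we have $|q|\le|k|/2$ on $[0,T]$, and (1.5) gives the rest of (3.6). By lemma 2,
$$|\delta_N|\le2(2\epsilon/|k|)^N+O(|k|^{-N-1})\qquad(y\ge b).$$
As $\epsilon$ is arbitrary, $\delta_N=o(|k|^{-N})$.

### (B) The regions $D_\alpha$

Fix $N\ge2$ and $0<\epsilon<1$, and assume (5.5) in $D_\alpha$ with $P\ge8N\epsilon^{-\alpha}$. We first estimate $r$ below $D_\alpha$.

For large $|\xi_0|$, put $\eta=2|\xi_0|^{-\alpha}$ and consider the rectangle $|\xi-\xi_0|<\eta$, $0<y<\eta$. Its top side lies in $D_\alpha$, and $\log|r|\le-P\log|\xi_0|$ there. Since $\log|r|$ is subharmonic and nonpositive, we have in the rectangle
$$\log|r|\le-P\log|\xi_0|\,\cos\frac{\pi(\xi-\xi_0)}{2\eta}\,\frac{\sinh(\pi y/2\eta)}{\sinh(\pi/2)}.$$
We set $\xi=\xi_0$, and for $y\ge\eta$ we use (5.5) directly. For all large $|\xi|$ and all $y>0$ this yields
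$$\log|r(\xi+iy)|\le-\frac P4\min\{1,\,y|\xi|^\alpha\}\log|\xi|. \tag{5.6}$$

Now let $T$ be large, $b=1/T$, and $K_0=\epsilon(T/\log T)^{1/\alpha}$. For $|\xi|\ge K_0$,
$$b|\xi|^\alpha\log|\xi|\ge\frac{\epsilon^\alpha}{2\alpha}\Bigl(\frac{|\xi|}{K_0}\Bigr)^\alpha\ge\frac{\epsilon^\alpha}2\log\frac{|\xi|}{K_0}.$$
So (5.6) gives $|r(\xi+ib)|\le(K_0/|\xi|)^N$ for these $\xi$. Together with $|r|\le1$, this shows that $|r|\le(2K_0/|k|)^N$ on the whole line $y=b$. Thus (4.1) holds with $K=2e^2K_0$. Since $\epsilon$ and $N$ are arbitrary, (4.3) gives (5.4). This proves the necessity in (B1) and (B2).

For the sufficiency, take $T=(N+1)|k|^\alpha\log|k|$, so that $e^{-2yT}\le|k|^{-2N-2}$ in $D_\alpha$. By lemma 2, we need only check (3.6).

If $\alpha\gamma<1$, choose $\theta$ with $\alpha\gamma<\theta<1$. Then $q^{(n)}=O(|k|^{(n+1)\theta})$ on $[0,T]$, which implies (3.6). Under the condition of (B2), we have $\max_{[0,T]}|q|=o(|k|)$, because $T/\log T=O(|k|^\alpha)$. Then (3.6) follows from (1.5).

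### (C) The upper half plane

Assume (5.5) with $P=N\ge2$. Then $|r|\le(K_0/|k|)^N$ in the upper half plane for some $K_0\ge1$. For every $T\ge1$, condition (4.1) holds with $b=1/T$ and $K=e^2K_0$. So the bound (4.3) is independent of $T$. This proves the necessity.

For the sufficiency we use the Gagliardo-Nirenberg inequality [11]. For a smooth bounded function $u$ on the line with $u^{(j)}\in L^1$, it states that
$$\|u^{(n)}\|_{j/n}\le C_j\|u^{(j)}\|_1^{n/j}\|u\|_\infty^{1-n/j}\qquad(1\le n\le j).$$
We apply it to $q$, cut off smoothly near $t=0$. By Hölder's inequality, every product $\prod_l|q^{(n_l)}|$ with $n_l\ge1$ and sufficiently large $\sum_ln_l$ is integrable.

Moreover, all $q^{(n)}$ are bounded. For large $n$ this follows from $q^{(n+1)}\in L^1$, and for the remaining $n$ it follows by interpolation with the bound on $q$.

Hence, for large $m$ and large $|k|$, (3.3) and (3.4) give $|\sigma_m|\le\frac12$ on $[0,\infty)$ and $\|\mathcal E[\sigma_m]\|_1=O(|k|^{-m})$. Letting $T\to\infty$ in (2.9), we obtain $r-\sigma_m(0,k)=O(|k|^{-m})$ uniformly in $y>0$. By (3.5), the expansion is complete.

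Finally, if the derivatives of $q$ eventually tend monotonically to zero, then $q^{(n)}\in L^1$ for $n\ge2$. This gives the last assertion of the theorem. ∎

The conditions can also be read from the Schrödinger potential. Let $q$ be real and locally absolutely continuous. By (2.2) and (2.3), $\psi_1+\psi_2$ is a square-integrable solution of the Schrödinger equation with $V_{\rm S}=q^2-q'$. The Weyl function is therefore $ik(1-r)/(1+r)-q(0)$.

If $|V_{\rm S}|\le\lambda^2$ on $[t-1,t+1]$ with $\lambda\ge1$, then $|q(t)|\le2\lambda$. Otherwise the solution of $q'=q^2-V_{\rm S}$ would blow up within this interval. Differentiating the same equation repeatedly, we see that (5.2) is equivalent to the same condition on $V_{\rm S}$. Likewise, $\gamma$ is unchanged if $q^{(n)}$ and $n+1$ in (5.1) are replaced by $V_{\rm S}^{(n)}$ and $n+2$.

## 6. Examples

**Example 1:** $V(x)=x^2$, $f(x)=-x$.

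It was observed in [1] that the expansion holds on horizontal lines but fails on the real axis. By (B2), it is complete in $D_\alpha$ if and only if $\alpha<1$.

**Example 2:** $V(x)=e^{-x}$, $f(x)=\frac12e^{-x}$.

For this potential the complete expansion fails when ${\rm Im}\,k$ is fixed [1]. By (A3), the expansion of order $N$ holds on ${\rm Im}\,k=b$ if and only if $N<2b$.

**Example 3:** *Bounded oscillating drifts.*

For $q=\sin\sqrt{1+t}$, the expansion is complete up to the real axis by (C), although $q$ has no limit. For $q=\sin t^2$ we have $\gamma=1$, so it is complete in $D_\alpha$ for $\alpha<1$ and not for $\alpha>1$. For $q=\sin e^t$, it is not complete on any horizontal line.

**Example 4:** *Two drifts that differ only in signs.*

We construct two smooth real drifts with the same $|q^{(n)}(t)|$ for all $n$ and $t$. One has a complete expansion up to the real axis, and the other does not.

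Let $\chi\ge0$ be smooth and supported in $(0,1)$, with $\int\chi(s)e^{2\pi is}ds\ne0$ and with $\|\chi\|_1$ small. Let $j$ run through $2,4,16,256,\dots$, each number being the square of the preceding one. Divide the half-line into consecutive blocks, where block $j$ consists of $2^j$ cells of length $1/j$. On a cell $[t_n,t_{n+1}]$ of block $j$, put
$$q(t)=s_n\,\epsilon_j\,j\,\chi\bigl(j(t-t_n)\bigr),\qquad\epsilon_j=2^{-j}j^{-2},\qquad s_n=\pm1.$$
The absolute values of $q$ and its derivatives do not depend on the signs, and $\|q\|_1\le\|\chi\|_1$. By (2.8) with $\rho=0$, $M_t(0)$ converges uniformly in $y\ge0$. So $r$ is continuous up to the real axis. Let $k$ be real from now on.

Let $\beta(\epsilon,k)$ be the reflection coefficient of the drift $\epsilon\chi$, for $0<\epsilon\le1$. Formula (2.8), with $\rho=0$ and with $\rho=R_N$, gives
$$|\beta(\epsilon,k)|\le C_N\epsilon(1+|k|)^{-N},\qquad\beta(\epsilon,\pi)=\epsilon\int\chi(s)e^{2\pi is}ds+O(\epsilon^2). \tag{6.1}$$
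By scaling, cell $n$ alone has reflection coefficient $w_n=s_n\beta(\epsilon_j,k/j)$, and $\sum_n|w_n|\le\|q\|_1$.

We have $M_{t_{n+1}}(0)=M_{t_n}(w_n)$ and $M_t(w)-M_t(0)=w/[A(A-Bw)]$. Summing over the cells, we obtain
$$r(k)=\sum_j\beta(\epsilon_j,k/j)\sum_{n\in\text{block }j}s_ne^{2ikt_n}g_n,\qquad g_n\equiv\frac1{a^2(1-w_nB/A)}\bigg|_{t=t_n}. \tag{6.2}$$
Since $|a'|\le|q||a|$ and $|B/A|\le1$, for small $\|\chi\|_1$ we have $|g_n-1|\le\frac12$ and $\sum_n|g_{n+1}-g_n|\le1$, uniformly in $k$.

First let the signs in each block be those of the Rudin-Shapiro sequence. This sequence satisfies $|\sum_{l<m}s_le^{il\varphi}|\le C\sqrt m$ for all $m$ and all real $\varphi$ [12]. Summation by parts bounds the inner sum of (6.2) by $C2^{j/2}$. Hence
$$|r(k)|\le C_N|k|^{-N}\sum_j2^{-j/2}j^N$$
for every $N$. By the Phragmén-Lindelöf principle, $r=O(|k|^{-N})$ in the upper half plane. The expansion is complete.

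Next let all $s_n=1$, and take $k=\pi j$. The factor $e^{2ikt_n}$ is constant in block $j$. By (6.1), for large $j$ this block contributes at least $cj^{-2}$ in modulus, with $c>0$. The later blocks contribute $O(j^{-4})$. The earlier blocks have indices $j'\le\sqrt j$, and by (6.1) with $N=6$ they contribute $O(j^{-3})$.

Thus $|r(\pi j)|\ge\frac c2j^{-2}$ for large $j$. But all $c_n(0)$ vanish, so by (A1) a complete expansion would require $r=O(|k|^{-N})$ for every $N$. This drift therefore has no complete expansion up to the real axis.

## 7. Summary

Estimate (3.7) bounds the remainder by the attenuation over the distance on which the drift stays small and slowly varying relative to $|k|$. Estimate (4.3) is a converse that requires no assumption beyond local integrability. Together they give the following conditions, with smoothness understood as in the theorem.

| Expansion | Drifts | Condition |
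|---|---|---|
| Complete, on ${\rm Im}\,k=b$ | all | if and only if every $q^{(n)}$ is subexponential |
| Order $N$, on ${\rm Im}\,k=b$ | tame | if and only if $q=o(e^{2bt/N})$ |
| Complete, in $D_\alpha$ | all | holds if $\alpha\gamma<1$, fails if $\alpha\gamma>1$ |
| Complete, in $D_\alpha$ | tame | if and only if $q=o((t/\log t)^{1/\alpha})$ |
| Complete, up to the real axis | class of [1] | if and only if $q(\infty)$ is finite |

For drifts that are not tame, we have not decided the borderline case $\alpha\gamma=1$, and at finite order we have only the necessary condition (5.3). On the real axis, a gap remains between the necessary and the sufficient condition of (C). Example 4 shows that no criterion in terms of the functions $|q^{(n)}|$ can close it. The low-energy expansion of [1] has not been considered here.

## Appendix A. Construction of the function $h$

Let $L\equiv128K$. For $y>0$ let $\varrho(k)\equiv\sqrt{1-L^2/k^2}$, with ${\rm Re}\,\varrho>0$, and define
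$$F(k)\equiv k\log\frac{1+\varrho}2+k(1-\varrho),\qquad H\equiv-{\rm Im}\,F.$$
The function $H$ is harmonic, is continuous up to the real axis, and tends to zero at infinity. On the real axis it vanishes for $|\xi|\ge L$, while
$$H=L(\sin\vartheta-\vartheta\cos\vartheta)\qquad\text{for }|\xi|=L\cos\vartheta,\quad0\le\vartheta\le\pi/2.$$
These values lie in $[0,L]$. By Poisson's formula,
$$0\le H\le L,\qquad H(\xi+iy)\le2y/\pi\quad\text{for }|\xi|\ge2L. \tag{A.1}$$

Differentiation gives $dF/dk=\log[(1+\varrho)/2]$. We have $|1+\varrho|\ge\max\{1,|1-\varrho|\}$ and $(1+\varrho)(1-\varrho)=L^2/k^2$. Hence
$$-\frac{\partial H}{\partial y}=\log\frac{|1+\varrho|}2\ge\log\max\Bigl\{\frac12,\frac L{2|k|}\Bigr\}. \tag{A.2}$$

Put $h(k)\equiv(N/b)H(k+ib)$. The bounds $0\le h\le128NK/b$ and the second part of (4.8) follow from (A.1).

For $k=\xi+ib$, integrate (A.2) from $\xi$ to $\xi+2ib$. The points of this segment have modulus at most $2|k|$. With $s=|k|/K$, we obtain
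$$e^{h(\bar k)-h(k)}\ge\max\bigl\{4^{-N},(32/s)^{2N}\bigr\}.$$
For $s\le16$, the second entry is at least $4\max\{1,s^{-2N}\}\ge4\mu$. For $s\ge16$, the first entry is at least $4s^{-N}=4\mu$. This proves (4.8).

## Appendix B. Verification of (1.5) for the drifts of [1]

If the derivatives of $q$ tend to zero, (1.5) is obvious. Suppose instead that $g=1/q$ and all its derivatives tend to zero. We may assume that $g>0$ for large $t$.

For large $t$ and $|s|\le1$, Taylor's formula gives
$$0<g(t+s)\le g(t)+sg'(t)+s^2/2.$$
Taking $s=-g'(t)$, we get $g'^2\le2g$. Since the higher derivatives are bounded, it follows that $|g^{(n)}/g|\le C_nq^{n/2}$ for every $n\ge1$.

Now $q^{(n)}/q$ is a linear combination of products $\prod_l(g^{(n_l)}/g)$ with $\sum_ln_l=n$. So (1.5) holds with $\theta=\frac12$.

## Appendix C. Necessity in (A3) for $N=1$

The argument of section 5(A), with (4.2) in place of (4.3), shows the following. For every $\epsilon>0$ and all large $t$,
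$$|R(t,i\eta)|\le\tfrac1{10}\qquad\text{for }\eta\ge\epsilon e^{2bt}. \tag{C.1}$$

We may assume that $Q$ is unbounded. Let $t$ be a large point at which $|q(t)|=Q(t)-1$, and put $\eta=2|q(t)|$. As long as $Q(s)\le2Q(t)$, condition (1.5) gives $q'(s)=O(\eta^{1+\theta})$. Since $\theta<1$, it follows that $q(s)-q(t)=O(\eta^\theta)$ on $[t,t+5/\eta]$.

Apply (2.9) on this interval, with the constant function $\rho=\rho_0(t,i\eta)$. Here $|\rho|=\sqrt5-2$ and $\mathcal E[\rho]=O(\eta^\theta)$. Hence
$$|R(t,i\eta)|\ge\sqrt5-2-2e^{-10}-O(\eta^{\theta-1})>\tfrac1{10}.$$
By (C.1), $2|q(t)|<\epsilon e^{2bt}$ at all such points. Each large value $Q(s)$ is attained at one of these points $t\le s$. Therefore $Q(s)=o(e^{2bs})$.
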